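\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\pmod}[1]{~(\mathrm{mod}~#1)}

\begin{document}

\title[Representation functions via the largest summand]{Prescribing representation functions\\ via the largest summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1,\ldots,b_h$ be $h\geq 2$ positive integers with greatest common divisor $1$, and let $r_A(n)$ count the ways of writing $n=b_1k_1+\cdots+b_hk_h$ with every $k_i\in A$. T\'afula proved that each regularly varying $F$ with $F(n)/\log n\to\infty$ that respects the trivial upper bound is asymptotic to some $r_A$. We give a short proof, which uses no polynomial concentration inequality and never computes the expectation of $r_A$. Grouping the solutions by their largest entry reduces the theorem to one Chernoff-type estimate and the law of large numbers.

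The same estimate gives a necessary and sufficient condition for prescribing the order of magnitude of $r_A$ under weaker regularity.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $h\geq 2$ is an integer and $b_1,\ldots,b_h$ are positive integers, repetitions allowed, whose greatest common divisor is $1$. The representation function of a set $A\subseteq\Z_{\geq0}$ is
\[ r_A(n):=\#\{(k_1,\ldots,k_h)\in A^h ~|~ b_1k_1+\cdots+b_hk_h=n\}. \]
It is largest for $A=\Z_{\geq 0}$, when it is asymptotic to $n^{h-1}/((h-1)!\,b_1\cdots b_h)$.

Sets with $r_A(n)\asymp\log n$ were found by Erd\H{o}s \cite{erd56} in 1956 for the form $k_1+k_2$, by Erd\H{o}s--Tetali \cite{erdtet90} in 1990 for $k_1+\cdots+k_h$, and by Vu \cite{vu00mc} in 2000 for arbitrary coefficients. T\'afula \cite{taf26} went on to realize a wide class of faster growth rates. There are related results for sets of powers, powers of primes and Piatetski-Shapiro numbers \cite{pli24,tafWG,tafPS}. All these sets are random. Our purpose is to simplify the analysis of the random set in \cite{taf26}.

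\subsection{Asymptotics}
A positive measurable function $F$ is \emph{regularly varying} if $F(\lambda x)/F(x)$ converges as $x\to\infty$ for each $\lambda>0$. The limit then equals $\lambda^\kappa$ for a real number $\kappa$, the \emph{index} of $F$ (see Bingham--Goldie--Teugels \cite{bgt}). We reprove the main theorem of \cite{taf26}, together with the accompanying estimate for the size of the set.

\begin{thm}[{T\'afula \cite[Theorem 1.1]{taf26}}]\label{main}
Suppose that $F$ is regularly varying of index $\kappa$, and that
\[ \lim_{x\to\infty}\frac{F(x)}{\log x}=\infty,\qquad F(x)\leq(1+o(1))\frac{x^{h-1}}{(h-1)!\,b_1\cdots b_h}. \]
Then some $A\subseteq\Z_{\geq0}$ has $r_A(n)\sim F(n)$. Moreover, $A$ can be chosen with $|A\cap[1,x]|\sim f(x)/\omega$, where
\begin{equation}\label{params}
 \omega:=\frac{1+\kappa}{h},\qquad \Lambda:=\frac{\Gamma(\omega)^h}{\Gamma(h\omega)\,(b_1\cdots b_h)^{\omega}},\qquad f(x):=\bigg(\frac{xF(x)}{\Lambda}\bigg)^{1/h}.
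\end{equation}
\end{thm}

The proof in \cite{taf26} finds the expected number of representations through dyadic decompositions and an induction on beta-type sums. Concentration then comes from the Kim--Vu inequality \cite{kimvu00} if $\kappa>0$. If $\kappa=0$, it comes from Vu's inequality for small expectations \cite{vu00mc}, after solutions with a small entry have been removed using the Erd\H{o}s--Tetali disjointness lemma. In both cases, solutions with a repeated entry need a further argument.

We avoid these steps by comparing the representation function with a quantity other than its mean. In each solution, we replace the indicator of the \emph{largest} entry by its probability and leave the other indicators alone. This gives a random sum $s(n)$ with two useful properties.
\begin{itemize}
 \item If the integers are revealed in increasing order, the usual proof of Chernoff's bound compares the representation function with $s(n)$. The error depends on equations with fewer variables, and the same bound controls those as well.
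 \item The largest entry has size $\asymp n$, and in that range the probabilities vary tamely. So $s(n)$ is a Riemann sum for a bounded function of the other $h-1$ entries, and the law of large numbers evaluates it.
\end{itemize}

The random set is essentially that of \cite{taf26}. The Chernoff-type bound, which we prove in Lemma \ref{chernoff}, is a form of the inequalities of Freedman \cite{fre73}. Controlling an equation through shorter ones goes back to \cite{erdtet90}, and martingales with an induction on the degree also underlie \cite{kimvu00}. What appears to be new is the use of $s(n)$ in place of the mean.

\subsection{Order of magnitude}
Theorem \ref{main} is proved in Sections \ref{setup} and \ref{asymp}. Section \ref{order} is a supplement, in which the method is applied to positive functions $f$ on $[1,\infty)$ that satisfy only
\begin{equation}\label{weakreg}
 f(2x)\ll f(x)\qquad\text{and}\qquad \frac{f(x)}{x^{\vartheta}}\ll\frac{f(z)}{z^{\vartheta}}\quad(1\leq x\leq z)
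\end{equation}
for some $\vartheta>0$.

\begin{thm}\label{second}
Suppose that $f$ satisfies \eqref{weakreg} and $(x\log x)^{1/h}\ll f(x)\ll x$. A set $A\subseteq\Z_{\geq 0}$ with $|A\cap[1,x]|\asymp f(x)$ and $r_A(n)\asymp f(n)^h/n$ exists if and only if
\begin{equation}\label{crit}
 \max_{1\leq m\leq n}\frac{f(m)^{h-1}}{m}\ll\frac{f(n)^h}{n}.
\end{equation}
\end{thm}

Condition \eqref{crit} holds whenever $f(x)^{h-1}/x\ll\psi(x)\ll f(x)^h/x$ for an increasing $\psi$. Thus Theorem \ref{second} contains Theorems 1.3 and 1.4 of \cite{taf26}, and with them the Erd\H{o}s--Tetali theorem. For $h\geq3$ the condition can fail (Remark \ref{example}), which answers in the negative the problem posed after \cite[Theorem 1.4]{taf26}. We do not revisit the explicit error terms in \cite{taf26}, or its result on zeros of $r_A$.

\begin{ntt}
We write $[h]:=\{1,\ldots,h\}$, $B:=b_1+\cdots+b_h$ and $A(x):=|A\cap[1,x]|$. Implied constants may depend on the $b_i$ and on $F$ or $f$. In almost sure (a.s.) statements, these constants and the meaning of ``large $n$'' may also depend on the outcome.
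\end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Probabilistic setup}\label{setup}

Let $\xi_1,\xi_2,\ldots$ be independent $\{0,1\}$-valued random variables with $\Pr(\xi_k=1)=p_k$, and put $\A:=\{k\geq1 ~|~ \xi_k=1\}$. For $I\subseteq[h]$, let $r_I(n)$ be the number of solutions of
\begin{equation}\label{eqI}
 \sum_{i\in I}b_ik_i=n
\end{equation}
with all entries in $\A$. Thus $r_{[h]}=r_{\A}$, while $r_\varnothing(n)$ is $1$ for $n=0$ and $0$ otherwise. Set
\[ M_\ell(n):=\max\{r_I(m) ~|~ |I|\leq\ell,\ 0\leq m\leq n\}, \]
so that $M_0(n)=1$.

\subsection{The largest entry}
Fix $n\geq1$ and $I$ with $|I|=\ell\geq1$. Call a solution of \eqref{eqI} in positive integers a \emph{candidate} if all entries strictly smaller than its maximum lie in $\A$. Let $w_k$ be the number of candidates with maximum $k$. Then $w_k$ depends only on $\xi_1,\ldots,\xi_{k-1}$, and it vanishes unless $n/B\leq k\leq n$. We have
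\[ r_I(n)=\sum_{k}\xi_kw_k,\qquad\text{and we define}\qquad s_I(n):=\sum_k p_kw_k. \]

Sort the candidates by the non-empty set $J\subseteq I$ of positions at which the maximum $k$ occurs. The remaining entries lie in $\A$ and satisfy $\sum_{i\in I\setminus J}b_ik_i=n-k\sum_{i\in J}b_i$. Hence
\begin{equation}\label{wbound}
 w_k\leq2^hM_{\ell-1}(n).
\end{equation}
These entries also determine $k$, so each $J$ accounts for at most $\A(n)^{\ell-|J|}$ candidates in total. Hence
\begin{equation}\label{sbound}
 s_I(n)\leq2^h(1+\A(n))^{\ell-1}\max_{n/B\leq k\leq n}p_k.
\end{equation}

\subsection{Main lemma}
The following is the only concentration estimate we need.

\begin{lem}[{cf.\ Freedman \cite{fre73}}]\label{chernoff}
Let $w_1,\ldots,w_n\in\{0,1,\ldots,n^h\}$ be any random variables such that $w_k$ is a function of $\xi_1,\ldots,\xi_{k-1}$, and let $t\in\R$. With probability at least $1-n^{-3}$,
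\[ t\sum_{k}\xi_kw_k\leq(e^t-1)\sum_kp_kw_k+(h+3)(\log n)\max_kw_k. \]
\end{lem}
\begin{proof}
For an integer $1\leq D\leq n^h$, put $v_k:=\min\{w_k/D,1\}$ and
\[ Z_D:=\sum_{k\leq n}\big(t\xi_k-(e^t-1)p_k\big)v_k. \]
By convexity, $e^{tv}-1\leq(e^t-1)v$ for $0\leq v\leq1$. Therefore
\[ \E(e^{t\xi_kv_k}~|~\xi_1,\ldots,\xi_{k-1})=1+p_k(e^{tv_k}-1)\leq e^{(e^t-1)p_kv_k}. \]
Averaging over $\xi_n,\xi_{n-1},\ldots,\xi_1$ in turn gives $\E(e^{Z_D})\leq1$. By Markov's inequality and a union bound, with probability at least $1-n^{-3}$ we have $Z_D\leq(h+3)\log n$ for every $D$. Now take $D=\max_kw_k$ and multiply by $D$. (If every $w_k$ is zero, there is nothing to prove.)
\end{proof}

Put $K:=2^h(h+3)$, and let $t=t(n)$ be any deterministic real sequence. By Lemma \ref{chernoff}, \eqref{wbound} and the Borel--Cantelli lemma, a.s.
\begin{equation}\label{key}
 t\,r_I(n)\leq(e^t-1)\,s_I(n)+KM_{|I|-1}(n)\log n
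\end{equation}
for all large $n$ and all non-empty $I\subseteq[h]$. We will use \eqref{key} twice. For the shorter equations we take $t\asymp\log n$, which cancels the logarithm. For the full equation we take $t=\pm\eps$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic case}\label{asymp}

We use the following textbook facts. If $g$ is regularly varying of index $\rho$, then $g(x)=x^{\rho+o(1)}$, and $g(ux)/g(x)\to u^\rho$ uniformly for $u$ in compact subsets of $(0,\infty)$. If also $\rho>-1$, Karamata's theorem gives $\sum_{k\leq x}g(k)\sim xg(x)/(\rho+1)$ \cite[\S\S1.2--1.5]{bgt}. The strong law of large numbers says that the partial sums of independent indicators are a.s.\ asymptotic to their means, provided the means tend to infinity \cite[\S2.3]{dur}.

Let $F$ be as in Theorem \ref{main}, so that $0\leq\kappa\leq h-1$. The function $f$ in \eqref{params} is regularly varying of index $\omega\in(0,1]$. Take
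\[ p_k:=\min\{f(k)/k,\,1\}. \]
Then $p_k\sim f(k)/k$. Indeed, $f(k)/k\to0$ if $\omega<1$, and if $\omega=1$ the upper bound on $F$ says exactly that $f(k)\leq(1+o(1))k$.

By Karamata's theorem, $\sum_{k\leq x}p_k\sim f(x)/\omega\to\infty$. As $p_{k+1}\sim p_k$, the residue classes to a fixed modulus receive asymptotically equal shares of this sum. So by the strong law, a.s.
\begin{equation}\label{lln}
 \#\{k\in\A\cap[1,x] ~|~ k\equiv a\pmod{q}\}\sim\frac{f(x)}{\omega q}\qquad\text{for all fixed } a\in\Z,\ q\geq1.
\end{equation}
In particular $\A(x)\sim f(x)/\omega$, and \eqref{sbound} gives
\begin{equation}\label{ssize}
 s_I(n)\ll f(n)^{|I|}/n.
\end{equation}

\subsection{Shorter equations}
We first show that the last term of \eqref{key} is negligible.

\begin{lem}\label{short}
Almost surely, $M_{h-1}(n)\log n=o(F(n))$.
\end{lem}
\begin{proof}
Let $\gamma:=\max\{0,\kappa-\omega/3\}$. Then $n^\gamma\log n=o(F(n))$, by hypothesis if $\gamma=0$ and because $\gamma<\kappa$ otherwise. We prove by induction that a.s.\ $M_\ell(n)\ll n^\gamma$ for $0\leq\ell\leq h-1$, starting from $M_0(n)=1$.

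Let $1\leq|I|=\ell\leq h-1$. By \eqref{ssize}, $s_I(n)\ll f(n)^{h-1}/n=n^{\kappa-\omega+o(1)}$. Taking $t=\frac{\omega}{2}\log n$ in \eqref{key} and dividing by $t$, we obtain for large $n$
\[ r_I(n)\ll n^{\omega/2}s_I(n)+M_{\ell-1}(n)\ll n^{\kappa-\omega/2+o(1)}+n^\gamma\ll n^\gamma. \]
The finitely many remaining $n$ affect only the implied constant. Since $n^\gamma$ is non-decreasing, $M_\ell(n)\ll n^\gamma$ follows.
\end{proof}

\subsection{The main term}
Write $s(n):=s_{[h]}(n)$. Its evaluation involves no further probability.

\begin{lem}\label{riemann}
If \eqref{lln} holds, then $s(n)\sim F(n)$.
\end{lem}
\begin{proof}
A candidate with maximum $k$ contributes $p_k\ll f(n)/n$ to $s(n)$. There are $O(f(n)^{h-2})$ candidates in which the maximum occurs more than once, and they contribute $O(f(n)^{h-1}/n)=o(F(n))$. Let $T_i(n)$ be the contribution of those in which it occurs only at position $i$. We compute $T_h(n)$, writing $q:=b_h$.

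For $\mathbf{u}=(u_1,\ldots,u_{h-1})\in(0,1]^{h-1}$, put
\[ u_h:=\frac{1}{b_h}\Big(1-\sum_{j<h}b_ju_j\Big),\qquad
 g(\mathbf{u}):=\begin{cases}u_h^{\omega-1}&\text{if }u_h>\max_{j<h}u_j,\\ 0&\text{otherwise.}\end{cases} \]
Wherever $g\neq0$ we have $1/B\leq u_h\leq1$. So $g$ is bounded, and it is continuous off finitely many hyperplanes. Since $p_k\sim(k/n)^{\omega-1}f(n)/n$ uniformly for $n/B\leq k\leq n$,
\begin{equation}\label{Th}
 T_h(n)=(1+o(1))\frac{f(n)}{n}\sum_{\substack{\mathbf{k}\in(\A\cap[1,n])^{h-1}\\ b_1k_1+\cdots+b_{h-1}k_{h-1}\equiv n\pmod{q}}}g(\mathbf{k}/n).
\end{equation}

For fixed $0\leq\alpha<\beta\leq1$, \eqref{lln} shows that each class modulo $q$ contains $(1+o(1))\frac{f(n)}{q}\int_\alpha^\beta u^{\omega-1}\,\mathrm{d}u$ elements of $\A\cap(\alpha n,\beta n]$. Multiplying $h-1$ such estimates gives, for each $\mathbf{a}\in(\Z/q\Z)^{h-1}$,
\begin{equation}\label{boxes}
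 \frac{1}{f(n)^{h-1}}\sum_{\substack{\mathbf{k}\in(\A\cap[1,n])^{h-1}\\ \mathbf{k}\equiv\mathbf{a}\pmod{q}}}G(\mathbf{k}/n)\ \longrightarrow\ \frac{1}{q^{h-1}}\int_{(0,1]^{h-1}}G(\mathbf{u})\prod_{j<h}u_j^{\omega-1}\,\mathrm{d}\mathbf{u}
\end{equation}
whenever $G$ is the indicator of a box $\prod_j(\alpha_j,\beta_j]$. By linearity, \eqref{boxes} holds for the upper and lower step functions of $g$ on a grid. These converge to $g$ boundedly and almost everywhere as the mesh shrinks, so \eqref{boxes} holds for $G=g$.

As $\gcd(b_1,\ldots,b_{h-1},q)=1$, the homomorphism $\mathbf{a}\mapsto\sum_{j<h}b_ja_j$ maps onto $\Z/q\Z$. Thus for every $n$, exactly $q^{h-2}$ classes $\mathbf{a}$ satisfy the congruence in \eqref{Th}. Substituting $v_j=b_ju_j$, we find
\[ \frac{n\,T_h(n)}{f(n)^h}\ \longrightarrow\ \frac{1}{b_h}\int_{(0,1]^{h-1}} g(\mathbf{u})\prod_{j<h}u_j^{\omega-1}\,\mathrm{d}\mathbf{u}=\frac{1}{(b_1\cdots b_h)^\omega}\int_{\Delta_h}(v_1\cdots v_h)^{\omega-1}\,\mathrm{d}\mathbf{v}. \]
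Here $\Delta_i$ is the part of the simplex $\Delta:=\{\mathbf{v}\in\R_{>0}^h ~|~ \sum_j v_j=1\}$ on which $v_i/b_i$ exceeds every other $v_j/b_j$. The measure $\mathrm{d}\mathbf{v}=\mathrm{d}v_1\cdots\mathrm{d}v_{h-1}$ on $\Delta$ is the same whichever coordinate is omitted, so the same formula holds for $T_i$ with $\Delta_i$ in place of $\Delta_h$. The $\Delta_i$ partition $\Delta$ up to a null set, and Dirichlet's integral \cite[\S12.5]{ww} is
\[ \int_\Delta(v_1\cdots v_h)^{\omega-1}\,\mathrm{d}\mathbf{v}=\frac{\Gamma(\omega)^h}{\Gamma(h\omega)}. \]
Summing over $i$ gives $s(n)\sim\Lambda f(n)^h/n=F(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $0<\eps\leq1$, and apply \eqref{key} with $I=[h]$ and $t=\pm\eps$. Since $e^t-1\leq t+t^2$ for $|t|\leq1$, a.s.\ we have for all large $n$
\[ |r_{\A}(n)-s(n)|\leq\eps\,s(n)+\frac{K}{\eps}M_{h-1}(n)\log n. \]
By Lemmas \ref{short} and \ref{riemann}, a.s.\ $\limsup_{n}|r_{\A}(n)/F(n)-1|\leq\eps$. Letting $\eps$ run through $1,\frac12,\frac13,\ldots$ shows that a.s.\ $r_{\A}(n)\sim F(n)$. By \eqref{lln}, also $\A(x)\sim f(x)/\omega$ a.s., so almost every outcome is a set of the required kind.\hfill$\square$

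%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Order of magnitude case: Theorem \ref{second}}\label{order}

Now let $f$ be as in Theorem \ref{second}, and write $E_\ell(n):=f(n)^\ell/n$. By \eqref{weakreg}, we have $f(z)\asymp f(x)$ when $z\asymp x$, and $\sum_{k\leq x}f(k)/k\asymp f(x)$. Also $\vartheta\leq1$, because $f(x)\ll x$.

\subsection{Sufficiency}
Assume \eqref{crit}, and take $p_k:=\min\{cf(k)/k,1\}$ with $c\geq1$ to be chosen. Implied constants may depend on $c$. Since $p_k\asymp f(k)/k$, the strong law gives $\A(x)\asymp f(x)$ a.s., and \eqref{sbound} gives $s_I(n)\ll E_{|I|}(n)$.

Here we do separate the solutions with a small entry, following Vu \cite{vu00wp} and T\'afula \cite{taf26}. A superscript $y$ on $r$, $w$, $s$ or $M$ means that only solutions with all entries $\geq y$ are counted. As in \eqref{wbound}, $w^y_k\leq2^hM^y_{\ell-1}(n)$ for $|I|=\ell$. Put $\eta:=1/(3h)$ and $\delta:=\eta\vartheta$. Apply Lemma \ref{chernoff} to the weights $w_k^y$ and $w_k-w_k^y$, with a union bound over $y$. By Borel--Cantelli, a.s.\ there is $n_0$ such that
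\begin{align}
 t\,r_I^y(n)&\leq(e^t-1)\,s_I^y(n)+KM_{\ell-1}^y(n)\log n,\label{large}\\
 t\,(r_I-r_I^y)(n)&\leq(e^t-1)\,(s_I-s_I^y)(n)+KM_{\ell-1}(n)\log n\label{small}
\end{align}
for all integers $n\geq n_0$ and $1\leq y\leq n$, all $I$ with $|I|=\ell\geq1$, and $t\in\{\pm1,\delta\log n\}$.

Let $n$ be large and $y:=\lceil n^{1-\eta}\rceil$, so that $n_0\leq y\leq n/B$. We have $r_I^y(m)=0$ for $m<y$. For $y\leq m\leq n$, the bounds $f(m)\ll f(n)$ and $f(n)\gg n^{3\eta}$ give
\[ m^\delta s_I^y(m)\ll n^{2\eta}E_\ell(n)\ll n^{-\eta}E_{\ell+1}(n). \]
So \eqref{large}, applied at $m$ with $t=\delta\log m$, yields
\[ M_\ell^y(n)\leq(K/\delta)M_{\ell-1}^y(n)+O(n^{-\eta}E_{\ell+1}(n)). \]
By induction on $\ell$,
\begin{equation}\label{errterm}
 KM^y_{\ell-1}(n)\log n\leq K'\log n+o(E_\ell(n))\qquad(1\leq\ell\leq h),
\end{equation}
where $K':=K(K/\delta)^h$ does not depend on $c$.\medskip

\noindent$\bullet$ \underline{Upper bound}:
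By \eqref{errterm} and \eqref{large} with $t=1$, we have $r_I^y(n)\ll E_\ell(n)+\log n$. An entry below $y$ cannot be the maximum of a solution, so $O(f(y)f(n)^{\ell-2})$ candidates have such an entry. Hence
\[ (s_I-s_I^y)(n)\ll\frac{f(y)}{f(n)}E_\ell(n)\ll n^{-\delta}E_\ell(n). \]
Using \eqref{small} with $t=\delta\log n$, we arrive at
\[ r_I(n)\ll E_\ell(n)+\log n+M_{\ell-1}(n). \]
Induction on $\ell$ gives $M_{h-1}(n)\ll\log n+\max_{m\leq n}E_{h-1}(m)$, which is $\ll E_h(n)$ by \eqref{crit}. The case $I=[h]$ now gives $r_{\A}(n)\ll E_h(n)$.\medskip

\noindent$\bullet$ \underline{Lower bound}:
In this step $\beta_1,\beta_2,\beta_3>0$ are deterministic and independent of $c$. We have $p_k\geq\beta_1p_n$ for $n/(2B)\leq k\leq n$, and $\A(y)=o(np_n)$. By the strong law, for large $n$ each class modulo $b_h$ therefore contains at least $\beta_2np_n$ elements of $\A\cap[y,n/B)$. Choose classes $a_j$ with $\sum_{j<h}b_ja_j\equiv n\pmod{b_h}$. Any such elements $k_j\equiv a_j$ ($j<h$) extend to a candidate with maximum $k_h>n/B$. Thus $s^y_{[h]}(n)\geq\beta_3n^{h-1}p_n^h$. By \eqref{errterm} and \eqref{large} with $t=-1$,
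\[ r_{\A}(n)\geq\tfrac12\beta_3\min\{c^hE_h(n),\,n^{h-1}\}-K'\log n-o(E_h(n)). \]
Since $\log n\ll E_h(n)\ll n^{h-1}$ and $\log n=o(n^{h-1})$, the right-hand side is $\gg E_h(n)$ once $c$ is large enough.

\subsection{Necessity}
Let $A$ be a set as in the theorem, and let $m\leq n$. We may assume that $m$ is large, because $E_h(n)\gg1$. By the pigeonhole principle, some $m'\leq Bm$ has at least $A(m)^{h-1}/(Bm)\gg E_{h-1}(m)$ representations as $\sum_{j<h}b_jk_j$ with $k_j\in A$. By \eqref{weakreg} there is a constant $L$ with $A(Ln)>A(n)$, so we can pick $a\in A\cap(n,Ln]$. Then $m'+b_ha\asymp n$, and
\[ E_{h-1}(m)\ll r_A(m'+b_ha)\ll E_h(n). \]
This is \eqref{crit}, and Theorem \ref{second} is proved.\hfill$\square$

\begin{rem}\label{example}
Let $h\geq3$, and build a continuous $f$ by alternating two phases. In the first, $f(x)$ is proportional to $x^2$ until it meets the curve $x$, at a point $m$. In the second, $f(x)$ is proportional to $x^{1/(2h)}$ until it meets the curve $(x\log x)^{1/h}$, at a point $n\leq m^{2h}$. This $f$ stays between the two curves and satisfies \eqref{weakreg}, hence also the condition $\int_1^xf(t)\,\mathrm{d}t/t\asymp f(x)$ of \cite[Theorem 1.4]{taf26}. But $E_{h-1}(m)=m^{h-2}$, whereas $E_h(n)=\log n\leq2h\log m$. So \eqref{crit} fails, and that theorem does not extend to the whole range $(x\log x)^{1/h}\ll f(x)\ll x$.
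\end{rem}

\begin{thebibliography}{99}
\bibitem{fre73}
D.~Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. \textbf{1} (1973), 910--925.
\end{thebibliography}

\end{document}
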